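\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newenvironment{pf}{\proof[\proofname]}{\endproof}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\rl}[1]{Lemma~\ref{L:#1}}
\newcommand{\rr}[1]{Remark~\ref{R:#1}}
\newcommand{\re}[1]{(\ref{e:#1})}
\newcommand{\rcr}[1]{Corollary~\ref{C:#1}}
\newcommand{\rt}[1]{Theorem~\ref{T:#1}}

\begin{document}

\title{A Picard theorem for zero sets of exponential sums}
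\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\subset\C^2$ be an irreducible component, other than a line, of the zero set of an exponential sum with rational frequencies. We describe the holomorphic functions on $Z$ that omit $0$ and $1$. With finitely many exceptions, each of them extends to a meromorphic function on $\C^2$ whose zeros, ones and poles lie on lines disjoint from $Z$. The exceptions are quotients of exponential sums. On the curve $e^x+e^y=1$ every non-exceptional function depends on $x$, on $y$, or on $x-y$ alone. It follows that the unit equation has only finitely many sporadic solutions on all Fermat curves taken together.
\end{abstract}
\maketitle

\section{Motivation and Summary}

The zero set of an exponential sum is a transcendental object, but in many ways it behaves like an algebraic variety. Soprunova \cite{So}, building on the residue formula of Gelfond and Khovanskii \cite{GKh}, studies the values of one exponential sum on the zeros of others by lifting everything to a torus. There the functions come from the torus by assumption. A basic question is how far the complex geometry of the zero set \emph{forces} a holomorphic function to come from the torus.

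On an algebraic curve the model statement is Picard's theorem: a holomorphic function that omits $0$ and $1$ is rational. Moreover, there are only finitely many nonconstant such functions. They are the solutions of the unit equation $u+v=1$ (see \cite{Ma}). The zero set of an exponential sum in two variables with rational frequencies is an infinite covering of an algebraic curve. It has infinite genus and no punctures, and Picard's theorem does not apply to it. Both conclusions are in fact false on the simplest example,
$$\Gamma=\{(x,y)\in\C^2:\ e^x+e^y=1\},$$
where the functions $x/2\pi ik$, $k=1,2,\dots$, omit $0$ and $1$. The problem of describing all functions on $\Gamma$ that omit two values is, to our knowledge, due to V.~Lin.

These examples have a visible cause: the lines $x\in2\pi i\Z$ miss $\Gamma$. We prove that this is essentially the only cause, for every exponential sum in two variables with rational frequencies. Apart from finitely many functions, all of which come from a torus, every function omitting $0$ and $1$ on the zero set extends to $\C^2$ and takes the values $0,1,\infty$ only on lines that miss the zero set (\rt{main}). No growth condition is imposed on the function, and no genericity condition on the sum.

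For $\Gamma$ this reduces Lin's problem, up to finitely many functions, to functions of one variable (\rcr{Lin}). The theorem also has purely algebraic consequences, since it treats the unit equation on infinitely many finite coverings of a curve at once (Corollaries \ref{C:generic} and \ref{C:Fermat}).

The proof splits according to the mean degree of the function. If the mean degree is positive, the function is rigid. We deduce this from a version of Hopf's boundary lemma on the zero set. If the mean degree is small, we multiply the function by a product of linear forms and extend it to $\C^2$ by Newton interpolation along the lattice of periods. Besides standard potential theory, we use Liouville's theorem for abelian coverings (Appendix A) and the hyperbolic metric of $\C\setminus\{0,1\}$ (Appendix B).

{\it Remarks.}
The closest earlier results concern functions of restricted growth. Demailly \cite{De} proved that holomorphic functions of polynomial growth on $\Gamma$ are polynomials; see also Berndtsson \cite{Be}. Our \rt{extension} is a variant of this. Lyons and Sullivan \cite{LS} and Lin \cite{Li} proved Liouville's theorem for nilpotent coverings. Rohrlich \cite{Ro} determined the units on each Fermat curve. Two devices in Section 6 have known counterparts for harmonic functions: the estimate for iterated lattice differences \cite{AKS}, and the use of a discrete Remez inequality \cite{BLMS}.

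We do not treat irrational frequencies or more than two variables. Our argument uses compactness and does not list the exceptional functions.

\section{The main theorem and its consequences for the curve $e^x+e^y=1$}

Consider a nonzero exponential sum
$$E(z)=\sum_\alpha c_\alpha\exp 2\pi i\alpha z,\qquad z\in\C^2,\quad\alpha\in\Q^2 .$$
Let $Z$ be an irreducible component of its zero set which is not a line, and let $z:S\to Z$ be the normalization.

After rescaling, the frequencies are integral, and $S$ covers the normalization of an algebraic curve in $(\C^\times)^2$. The group of this covering is a subgroup of $\Z^2$. It has rank two, since otherwise some monomial would have a single-valued logarithm on the curve. That monomial would be constant, and $Z$ would be a line. After a rational linear change of variables we may therefore assume that $\Z^2$ acts on $S$, written $x\mapsto x+k$, and that $X=S/\Z^2$ is the normalization of a closed irreducible algebraic curve in $(\C^\times)^2$.

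\begin{Def}
Let $\cF$ be the space of nonconstant holomorphic maps $f:S\to\C\setminus\{0,1\}$, with the topology of locally uniform convergence. We call $f\in\cF$ {\it algebraic} if it is invariant under $N\Z^2$ for some $N\ge1$.
\end{Def}

By Picard's theorem an algebraic $f$ is a rational function of $\exp(2\pi iz_1/N)$ and $\exp(2\pi iz_2/N)$, so it is a quotient of exponential sums.

\begin{Th}\label{T:main}
All but finitely many $f\in\cF$ have the form $f=F\circ z$, where $F$ is a meromorphic function on $\C^2$ whose divisors of zeros, ones and poles consist of lines disjoint from $Z$. The remaining $f\in\cF$ are algebraic.
\end{Th}

Conversely, every such $F$ omits $0,1,\infty$ on $Z$. \rt{main} is the combination of Theorems \ref{T:finite} and \ref{T:small} below.

\begin{Cor}\label{C:generic}
If $Z$ meets every line, then $\cF$ is finite and consists of algebraic functions. In particular, the unit equation has finitely many nonconstant solutions in the whole tower of curves $S/N\Z^2$, $N\ge1$.
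\end{Cor}

A line misses the zero set of $E$ exactly when the restriction of $E$ to it is a single exponential, so the hypothesis is easy to test.

\begin{Cor}\label{C:Lin}
With finitely many algebraic exceptions, every nonconstant holomorphic function on $\Gamma$ that omits $0$ and $1$ is one of
$$\Phi\Big(\frac{x}{2\pi i}\Big),\qquad \Phi\Big(\frac{y}{2\pi i}\Big),\qquad \Phi\Big(\frac{x-y}{2\pi i}-\frac12\Big),$$
where $\Phi$ is a meromorphic function on $\C$ whose zeros, ones and poles are integers.
\end{Cor}

\begin{pf}
A line misses $\Gamma$ exactly when two terms of $e^x+e^y-1$ cancel on it. This gives three families of parallel lines, $e^x=1$, $e^y=1$ and $e^x=-e^y$. No three of these lines have a common point.

Let $F$ be as in \rt{main}. If two lines from different fibers among $F=0,1,\infty$ met, their common point would be a point of indeterminacy. A line of the third fiber would pass through it, which is impossible.

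Suppose that the three fibers contain two nonparallel lines. Every line meets one of these two, so only one of the three fibers is nonempty. After permuting $0,1,\infty$ we have $F=e^h$ with $h$ entire and $h=0$ on the two lines. By Picard's theorem $h$ takes some value $2\pi ik\ne0$. It takes this value on a line, which meets one of our two lines. This is a contradiction.

Thus all lines in the three fibers are parallel. On every other line of the same direction $F$ omits three values, so it is constant there.
\end{pf}

Examples of $\Phi(u)$ are $u$, $e^{2\pi iu}$ and $\cos^2(\pi\sqrt u/2)$. Exceptions do occur: $e^{x/2}+ie^{y/2}$ omits $0$ and $1$ on $\Gamma$ and is not a function of $x$, $y$ or $x-y$.

The curve $\Gamma$ covers the affine Fermat curve $X_N=\{a^N+b^N=1,\ ab\ne0\}$ by $a=e^{x/N}$, $b=e^{y/N}$. We identify a function on $X_N$ with its pull-back to $\Gamma$.

\begin{Cor}\label{C:Fermat}
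There is a finite set $\mathcal E$ of functions with the following property. For every $N$, if $u$ and $1-u$ are invertible regular functions on $X_N$, then either $u\in\mathcal E$, or $u$ is a rational function of $a$, of $b$, or of $a/b$.
\end{Cor}

\section{Holomorphic functions on large pieces of the zero set}

In this section we describe the shape of $S$ and state the two analytic theorems behind our results. The letters $c,C$ denote positive constants. They depend only on $Z$ unless we say otherwise.

At a puncture $p$ of $X$ let $\gamma_p\in\Z^2\setminus\{0\}$ be the vector of orders of the two coordinate functions. The vectors $\gamma_p$ span $\R^2$, since otherwise some monomial would be constant on $X$. Choose disjoint coordinate discs $|q|\le e^{2\pi}$ at the punctures and write $q=e^{2\pi it}$.

\begin{Def}
A {\it tentacle} over $p$ is a component of the preimage of $\{0<|q|<1\}$ in $S$. It is a half-plane $\Im t>0$. The {\it depth} $d$ is the function on $S$ equal to $\Im t$ on the tentacles and to $0$ elsewhere. The {\it core} is the set $K=\{d\le1\}$.
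\end{Def}

The core is connected and $K/\Z^2$ is compact. On a tentacle $T$ over $p$ we have, with $\gamma=\gamma_p$,
\begin{equation}\label{e:tentacle}
z=\gamma t+b_T+O(e^{-2\pi d}),
\end{equation}
where $\Im b_T$ is bounded. We shift $t$ by a real constant so that $\Re b_T$ is orthogonal to $\gamma$, and put $r_T=1+|b_T|$. Then $1+|z|$ is comparable to $r_T+|t|$ on $T$, and there are $O(R)$ tentacles with $r_T\le R$. On all of $S$ the functions $1+d$ and $1+|\Im z|$ are comparable.

Fix a $\Z^2$-invariant conformal metric on $S$ equal to $|dt|$ on the tentacles. Let $m_L$ be its area measure restricted to $\{d\le L\}$, and let $m=m_1$. For $b\in\R^2$ put
$$B(b,R)=\{x\in S:\ |z(x)-b|<R\},\qquad B(R)=B(0,R).$$
We write $z^2=z_1^2+z_2^2$. Our basic barrier is the harmonic function
$$\beta_{b,R}=R-\Re(z-b)^2/R .$$
Since $\Re(z-b)^2=|z-b|^2-2|\Im z|^2$, on the closure of $B(b,R)$ we have
\begin{equation}\label{e:barrier}
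R-|z-b|^2/R\ \le\ \beta_{b,R}\ \le\ R-|z-b|^2/R+2|\Im z|.
\end{equation}

\begin{Lemma}\label{L:Green}
Let $G$ be the Green operator of $B(R)$, so that $-\Delta G\nu=\nu$. Fix $L\ge1$. For large $R$ we have $Gm_L\le C_LR$ on $B(R)$, and $Gm\ge cR$ on $\{d\le L\}\cap B(R/2)$.
\end{Lemma}

\begin{pf}
Solve Poisson's equation on the compactification of $X$, placing equal masses at the punctures. This gives an invariant function $\varphi_L$ on $S$ with $\Delta\varphi_L=m_L$ and $\varphi_L=c_Ld+O(1)$, where $c_L>0$. The function $C_LR-\varphi_L$ is nonnegative on $B(R)$, so it dominates $Gm_L$. By \re{barrier}, the function $c\beta_{0,R}-\varphi_1-C$ is negative on the boundary of $B(R)$, so it is dominated by $Gm$.
\end{pf}

\begin{Def}
Let $\Omega(b,R)$ be the union of $K\cap B(b,R)$ and the sets $T\cap B(b,3R)$, taken over all tentacles $T$ that meet $K\cap B(b,R)$.
\end{Def}

\begin{Remark}\label{R:continue}
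The set $\Omega(b,R)$ is open and contains $B(b,R-C)$. By \re{tentacle}, the set $T\cap K\cap B(b,R)$ lies in a rectangle contained in $K\cap B(b,R+C)$. Suppose that a holomorphic function on $K\cap B(b,R+C)$ continues analytically along all paths in the tentacles. Since the tentacles are simply connected, it then defines a holomorphic function on $\Omega(b,R)$.
\end{Remark}

The first theorem says that exponential smallness on a positive proportion of the core is still felt at a bounded distance from the boundary.

\begin{Th}\label{T:Hopf}
There are $\kappa>0$ and $r_0$ such that, for every $\theta>0$, the following holds when $R$ is large enough in terms of $\theta$. Let $h$ be holomorphic on $\Omega(b,R)$ with $|h|\le1$. Suppose that $|h|\le e^{-\theta R}$ on a subset of $B(b,R)$ of $m$-measure at least $\theta R^2$. Then
$$|h|\le\exp(-R^\kappa)\quad\text{on}\quad K\cap B(b,R-r_0).$$
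\end{Th}

We say that a function on $S$ or on $\C^2$ has {\it type} $\eps$ if it is $O(e^{\eps|z|})$.

\begin{Th}\label{T:extension}
For every $\eps'>0$ there is $\eps>0$ such that every holomorphic function of type $\eps$ on $S$ equals $H\circ z$ for an entire function $H$ of type $\eps'$ on $\C^2$.
\end{Th}

Both theorems are proved in Section 6.

\section{Functions of positive mean degree}

We first use \rt{Hopf} to bound the growth of an arbitrary $f\in\cF$. We then use it again to show that functions of positive mean degree are algebraic.

\subsection{Definitions}
For $f\in\cF$ let $\mu_f$ be the pull-back of the spherical area form. The {\it mean degree} of $f$ is
$$M(f)=\limsup_{R\to\infty}\frac{\mu_f(B(R))}{R^2}.$$
We measure how close $f$ is to $0,1,\infty$ by the subharmonic function
$$U=\log\big(1+|f|^2+|f|^{-2}+|1-f|^{-2}\big)>1 .$$
The Schwarz--Pick lemma and Appendix B give
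\begin{gather}
|\nabla\log f|+|\nabla\log(1-f)|\le CU,\qquad U(x')\le CU(x)\,e^{C\operatorname{dist}(x,x')},\label{e:Landau}\\
0\le\Delta U\le C\mu_f,\qquad \mu_f\le C(1+d)^{-2}\cdot(\text{area}).\label{e:area}
\end{gather}
In particular, for $R,L\ge1$,
\begin{equation}\label{e:tail}
\mu_f(B(R))\le CR^2,\qquad\mu_f\big(\{d>L\}\cap B(R)\big)\le CR^2/L .
\end{equation}

The {\it slope} of $f$ on a tentacle $T$ is the number $a_T=U(ir_T)/r_T$, where $ir_T$ is a value of the coordinate $t$. Two points $t,t'$ of $T$ of depths $d,d'$ have hyperbolic distance at most
$$\log\frac{(1+d+d'+|t-t'|)^2}{(1+d)(1+d')}+C$$
in the half-plane $\Im t>-1$. Taking $t'=ir_T$ and using Appendix B, we get on $T$
\begin{equation}\label{e:slope}
c\,a_T\,\frac{r_T^2(1+d)}{(1+|z|)^2}\ \le\ U\ \le\ C\,a_T\,\frac{(1+|z|)^2}{1+d}.
\end{equation}

Fix a large number $U_0$. Where $U\ge U_0$, the value of $f$ is near one of $0,1,\infty$, and the cusp coordinate $q\circ f$ of Appendix B is defined. It satisfies
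$$-\log|q\circ f|=U/2+O(1),$$
and it continues along all paths with values in the unit disc. If $U\ge U_0$ held on the whole core, then $q\circ f$ would extend to a bounded nonconstant holomorphic function on $S$, contrary to Appendix A. Hence the set
$$N_f=\{x\in K:\ U(x)<U_0\}$$
is not empty.

\subsection{Growth of a function that omits two values}
In the next two lemmas, how large $R$ must be depends only on $\eps$ and on an upper bound for the distance from $0$ to $z(N_f)$. So it is locally uniform in $f$.

\begin{Lemma}\label{L:most}
For every $\eps>0$ and large $R$, the set $Y=\{x\in K\cap B(R):\ U(x)>\eps R\}$ satisfies $m(Y)\le\eps R^2$.
\end{Lemma}

\begin{pf}
For $b\in\Re z(Y)$ let $\rho=\rho(b)$ be the distance from $b$ to $z(N_f)$. Then $\rho\le2R$, and by \re{Landau} $\rho$ tends to infinity with $R$. By Vitali's lemma there are disjoint discs in $\R^2$, with centers $b$ and radii $\rho(b)/10$, whose fivefold enlargements cover $\Re z(Y)$. For these discs $\sum\rho^2\le CR^2$. So if $m(Y)>\eps R^2$, one of the centers satisfies
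$$m\big(Y\cap B(b,2\rho/3)\big)\ge c\eps\rho^2 .$$

By \rr{continue}, $h=q\circ f$ is holomorphic on $\Omega(b,\rho-C)$ with $|h|<1$. On $Y\cap B(b,2\rho/3)$ we have $|h|\le e^{-\eps\rho/5}$. \rt{Hopf} gives $U\ge\rho^\kappa$ on $K\cap B(b,\rho-C)$, after increasing $C$. But some point of $N_f$ has a translate in this set by a lattice vector of bounded length. This contradicts \re{Landau}.
\end{pf}

\begin{Lemma}\label{L:slopes}
For every $\eps>0$ and large $R$,
$$\sum_{R\le r_T<2R}a_T\ \le\ \frac{C\mu_f(B(8R))}{R}+\eps R .$$
\end{Lemma}

\begin{pf}
Denote the sum by $A$. All sums below run over the same tentacles, and $G$ is the Green operator of $B(8R)$. Choose a smooth convex function $\chi$ on $[0,\infty)$ with $\chi=0$ near $0$ and $\chi'=1$ on $[1,\infty)$. Let $\chi_T$ be equal to $\chi(d)$ on $T$ and to zero elsewhere.

By \re{slope}, $U-c\sum a_T\chi_T\ge0$ on $B(8R)$. Put $\nu=c\sum a_T\Delta\chi_T$, a positive measure on the core. The minimum principle gives
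\begin{equation}\label{e:Riesz}
U\ge G\nu-G(\Delta U).
\end{equation}
Since $\nu(B(4R))\ge cAR$, \rl{Green} and the symmetry of $G$ yield
\begin{equation}\label{e:means}
\int G\nu\,dm\ge cAR^2,\qquad\int G(\Delta U)\,dm\le CR\,\mu_f(B(8R)).
\end{equation}

We also need an upper bound for $G\nu$. The function $\ell_T=\det(\gamma,z-b_T)$ is not identically zero on $S$, and it is $O(e^{-2\pi d})$ on $T$. So $\log(CR/|\ell_T|)-\chi_T$ is nonnegative on $B(8R)$, and its Laplacian is at most $-\Delta\chi_T$. Therefore
$$G\nu\le C\sum a_T\log(CR/|\ell_T|).$$
Cover $K\cap B(8R)$ by translates of a fixed compact set. On each translate $\ell_T$ is one of finitely many fixed functions plus an integer $j=O(R)$, and each $j$ occurs $O(R)$ times. Hence
$$\int_{B(8R)}\log^2(CR/|\ell_T|)\,dm\le CR\sum_{|j|\le CR}\Big(1+\log^2\frac{CR}{1+|j|}\Big)\le CR^2 ,$$
and so $\int(G\nu)^2dm\le CA^2R^2$.

By \re{means} and the Cauchy--Schwarz inequality, $G\nu\ge cA$ on a set of $m$-measure at least $cR^2$. By \re{means} and \rl{most}, this set contains a point where $G(\Delta U)\le C\mu_f(B(8R))/R$ and $U\le c\eps R$. Now apply \re{Riesz} at this point.
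\end{pf}

Together with \re{tail}, the lemma gives $a_T=O(r_T)$. Every point of $S$ is at a bounded distance from a tentacle, so \re{slope} and \re{Landau} imply
\begin{equation}\label{e:poly}
U=O\big((1+|z|)^3\big),\qquad\text{locally uniformly in } f\in\cF .
\end{equation}

\subsection{Rigidity and finiteness}

\begin{Lemma}\label{L:isolated}
Suppose that $\mu_f(B(R))\ge\delta R^2$ for some $\delta>0$ and all large $R$. Then $f$ is an isolated point of $\cF$.
\end{Lemma}

\begin{pf}
In this proof constants may depend on $f$ and $\delta$. By \re{tail} we can fix $L$ such that $\mu_f(\{d\le L\}\cap B(R/3))\ge cR^2$ for large $R$. Let $\eps$ be small. Say that $g\in\cF$ is {\it $R$-close} to $f$ if
$$\Big|\frac gf-1\Big|\le\eps,\qquad\Big|\frac{1-g}{1-f}-1\Big|\le\eps\qquad\text{on}\quad\{d\le L+1\}\cap B(R).$$
Let $g\ne f$ lie in a neighborhood of $f$ on which \re{poly} is uniform, and suppose that $g$ is $R$-close to $f$ with $R$ large. The principal branches
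$$h_0=\log\frac gf,\qquad h_1=\log\frac{1-g}{1-f}$$
extend to $\Omega(0,R-C)$. By \re{Landau} and \re{poly} they are bounded there by $CR^4$.

From $f(e^{h_0}-1)=(f-1)(e^{h_1}-1)$ we get
$$\frac{h_1}{h_0}=\frac{f}{f-1}\cdot\frac{(e^{h_0}-1)/h_0}{(e^{h_1}-1)/h_1}.$$
On $\{d\le L\}\cap B(R/3)$ the last factor is $1+O(\eps)$, and its derivative is $O(\eps)$ by Cauchy's estimate. Let $\nu$ be the restriction of $\Delta\log(1+|h_1/h_0|^2)$ to this set, understood as a multiple of the spherical area form of $h_1/h_0$. If $\eps$ is small enough, then $\nu\le Cm_L$ and $\nu$ has mass at least $cR^2$.

Let $G$ be the Green operator of $B(R-C)$. The function
$$w=\log(CR^8)-\log(|h_0|^2+|h_1|^2)$$
is nonnegative and $-\Delta w\ge\nu$, so $w\ge G\nu$. By \rl{Green}, $G\nu\le CR$ and $\int G\nu\,dm\ge cR^3$. Hence $w\ge cR$ on a set of $m$-measure at least $cR^2$. \rt{Hopf}, applied to $h_0/CR^4$ and $h_1/CR^4$, gives
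\begin{equation}\label{e:tiny}
|h_0|+|h_1|\le\exp(-R^\kappa/2)\qquad\text{on}\quad K\cap B(R-C).
\end{equation}

Every point of $\{d\le L+1\}\cap B(R+1)$ can be reached from this set by a chain of boundedly many discs of fixed size. The functions $h_0,h_1$ continue along the chain and remain $O(R^4)$. By the three circles theorem they are $O(\exp(-cR^\kappa))$ at its end. So $g$ is $(R+1)$-close to $f$.

Thus there is $R_1$ such that $R_1$-closeness implies $R$-closeness for all $R$. Then \re{tiny} forces $g=f$. Since all $g$ near $f$ are $R_1$-close to it, $f$ is isolated.
\end{pf}

\begin{Th}\label{T:finite}
For every $\delta>0$ there are only finitely many $f\in\cF$ with $M(f)>\delta$. All of them are algebraic.
\end{Th}

\begin{pf}
Choose $L$ so that the second bound in \re{tail} is at most $\delta R^2/2$. Choose $r_1$ so that the sets $B(k,r_1/2)$, $k\in\Z^2$, cover $\{d\le L\}$. For $N\ge r_1$ let
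$$\cK_N=\{f\in\cF:\ \mu_f(B(r))\ge\delta r^2/1000\ \text{ for } r_1\le r\le N\}.$$
These sets are compact by the theorems of Montel and Hurwitz. By \rl{isolated} their intersection $\cK$ consists of isolated points of $\cF$. So $\cK$ is finite and open, and $\cK=\cK_N$ for some $N$.

Let $M(f)>\delta$. Call $k\in\Z^2$ {\it good} if $f(\,\cdot+k)\in\cK$. For any other $k$ there is $r_k\in[r_1,N]$ with $\mu_f(B(k,r_k))<\delta r_k^2/1000$. Apply Vitali's lemma to the discs with centers $k$ and radii $r_k/10$, where $k$ is not good and $|k|\le R+r_1$. It shows that the union of the corresponding sets $B(k,r_1/2)$ has $\mu_f$-measure at most $\delta(R+2N)^2/10$.

On the other hand, $\mu_f(\{d\le L\}\cap B(R))\ge\delta R^2/2$ for arbitrarily large $R$, and the numbers $\mu_f(B(k,r_1/2))$ are bounded. So the good $k$ have positive upper density in $\Z^2$. They form a union of at most $|\cK|$ cosets of the group of periods of $f$, and this group therefore has finite index. Thus $f$ is algebraic, and it belongs to one of the finitely many finite orbits that meet $\cK$.
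\end{pf}

\section{Functions of small mean degree}

Here we use \rt{extension} to complete the proof of \rt{main}.

\begin{Th}\label{T:small}
There is $\delta>0$ such that every $f\in\cF$ with $M(f)\le\delta$ equals $F\circ z$, where $F$ is meromorphic on $\C^2$ and its divisors of zeros, ones and poles consist of lines disjoint from $Z$.
\end{Th}

\begin{pf}
Let $\eps$ be small and let $M(f)\le\delta=\eps^2$. Terms $O(1)$ may depend on $f$ and $\eps$. Summing \rl{slopes} over dyadic ranges, we get
$$\sum_{r_T\le R}a_T\le C\eps^2R\qquad\text{for large } R.$$
Fix a cone $V=\{|\Im z|<c|z|\}$ so narrow that $\Re z^2>0$, $\Re\sqrt{z^2}\ge|z|/2$ and $\Re (z^2)^2\ge|z|^4/2$ on $V$. A point of $S$ with $z\notin V$ and $|z|$ large lies on a tentacle $T$ and has $d\ge c|z|$. At such a point \re{slope} gives
\begin{equation}\label{e:outside}
U\le C_1a_Td,
\end{equation}
where $C_1$ depends only on $Z$.

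Put $n_T=\lceil C_1a_T\rceil$ if $C_1a_T>\eps$, and $n_T=0$ otherwise. Then $n_T\le2C_1a_T/\eps$, so $\sum_{r_T\le R}n_T\le C\eps R$ for large $R$. Let $\lambda_T(z)=\det(\gamma,z)$, where $\gamma$ is the direction of $T$. For all but finitely many $T$ the number $|\lambda_T(b_T)|$ is comparable to $r_T$. Define
$$Q(z)=\prod_T\Big(1-\frac{\lambda_T(z)^2}{\lambda_T(b_T)^2}\Big)^{n_T},$$
replacing a factor by $\lambda_T(z)^{n_T}$ when $\lambda_T(b_T)=0$. This product is entire, and its zero set is a union of lines with directions $\gamma_p$. The product and all its subproducts are bounded by $\exp(C\eps|z|+O(1))$.

By \re{tentacle}, the factor that belongs to $T$ is at most $\exp(-2\pi n_Td+O(1))$ on $T$, uniformly in $T$. Together with \re{outside} this gives
\begin{equation}\label{e:type}
\log|Q|+U\le C\eps|z|+O(1)
\end{equation}
at the points of $S$ with $z\notin V$. On the remaining part of $S$ consider, for $\sigma>0$, the subharmonic function
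$$\log|Q|+U-2C\eps\Re\sqrt{z^2}-\sigma\Re(z^2)^2 .$$
It is bounded above on the boundary, uniformly in $\sigma$. It tends to $-\infty$ at infinity by \re{poly}. We apply the maximum principle and let $\sigma\to0$. This proves \re{type} on all of $S$, with a larger $C$.

So $Qf$, $Q/f$ and $Q/(1-f)$ have type $C\eps$. By \rt{extension} they are the restrictions of entire functions $P$, $P_0$, $P_1$, whose type is as small as we wish when $\eps$ is small. The identities
$$PP_0=Q^2,\qquad(Q-P)P_1=Q^2$$
hold on $Z$, hence on a translate of $\Z^2$. By Carlson's theorem, applied in each variable, they hold on $\C^2$. Thus $F=P/Q$ satisfies $f=F\circ z$, and its divisors of zeros, ones and poles consist of lines contained in $\{Q=0\}$.

Suppose that one of these lines, say $\ell$ with direction $\gamma$, contains a point $z_0\in Z$. Then it contains the points $z_0+k\gamma\in Z$ for all $k\in\Z$. Since $f$ omits $0,1,\infty$, these are points of indeterminacy of $F$, and a second line of $\{Q=0\}$ passes through each of them. Divide $Q$ by the highest possible power of the equation of $\ell$ and restrict the quotient to $\ell$. We obtain a nonzero entire function of type $C\eps$ that vanishes at all the points $z_0+k\gamma$. For small $\eps$ this contradicts Carlson's theorem.
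\end{pf}

\section{Proofs of Theorems \ref{T:Hopf} and \ref{T:extension}}

Both proofs start from the fact that a bounded holomorphic function varies slowly along the lattice. Put $D_jh(x)=h(x+e_j)-h(x)$ and $D^\alpha=D_1^{\alpha_1}D_2^{\alpha_2}$.

\begin{Lemma}\label{L:differences}
For every $\delta\in(0,1)$ there are $\eta>0$ and $R_0$ with the following property. If $h$ is holomorphic and $|h|\le1$ on $B(b,2R)$, where $R\ge R_0$, then
$$|D^\alpha h|\le2\delta^{|\alpha|}e^{\delta|z-b|}\quad\text{on }B(b,R)\quad\text{for }|\alpha|\le\eta R .$$
\end{Lemma}

\begin{pf}
By Appendix A and Montel's theorem there is $\rho$ such that $|D_jg(x)|\le\delta/2$ whenever $x\in K$ and $g$ is holomorphic with $|g|\le1$ on $\{|z-z(x)|<\rho\}$. Choose $A$ with $A(1+d)\ge2|\Im z|$, and put
$$\psi=\sigma\big(R-\beta_{b,R}+A(1+d)\big).$$
This function is harmonic on the tentacles. If $\sigma>0$ is small in terms of $\delta$ and $\rho$, then by \re{barrier}
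$$\sigma|z-b|^2/R\le\psi\le\log2+\delta|z-b|\quad\text{on }B(b,R),$$
and $\psi$ oscillates by at most $\log2$ on $\{|z-z(x)|<\rho\}$ for each $x\in K\cap B(b,R-\rho)$.

Let $M_j$ be the supremum of $|D^\alpha h|e^{-\psi}$ over $B(b,R)$ and $|\alpha|=j$. Let $|\alpha|=j+1<R$. On $K\cap B(b,R-\rho)$ we have $|D^\alpha h|e^{-\psi}\le\delta M_j$. Where $R-\rho\le|z-b|\le R$, we have the trivial bound $2^{j+1}e^{-\sigma R/2}$. The maximum principle on the tentacles gives
$$M_{j+1}\le\max\big(\delta M_j,\ 2^{j+1}e^{-\sigma R/2}\big).$$
Since $M_0\le1$, we get $M_j\le\delta^j$ as long as $j<R$ and $(2/\delta)^j\le e^{\sigma R/2}$.
\end{pf}

\begin{proof}[Proof of \rt{extension}]
Fix a small $\delta$ and let $h$ have type $\eps$. Apply \rl{differences} with $b=0$ and $R=R_0+2|z(x)|+|\alpha|/\eta$. If $\eps$ is small in terms of $\delta$, we obtain
$$D^\alpha h(x)=O\big((2\delta)^{|\alpha|}e^{2\delta|z(x)|}\big)$$
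for all $x$ and $\alpha$. Since $\sum_j|\binom uj|s^j\le(1-s)^{-|u|}$ for $0\le s<1$, the Newton series
$$N(x,\zeta)=\sum_\alpha\binom{\zeta_1}{\alpha_1}\binom{\zeta_2}{\alpha_2}D^\alpha h(x)$$
is holomorphic on $S\times\C^2$ and is $O(e^{C\delta(|z(x)|+|\zeta|)})$. Pascal's rule gives $N(x+e_j,\zeta)=N(x,\zeta+e_j)$.

Therefore, for fixed $\zeta$, the function $x\mapsto N(x,\zeta-z(x))$ descends to $X$. Near a puncture it is $O(|q|^{-C\delta})$. For small $\delta$ its singularities are removable, so it is a constant $H(\zeta)$. The function $H$ is entire of type $C\delta$, and $H(z(x))=N(x,0)=h(x)$.
\end{proof}

The next lemma passes from a set of positive density to a full ball.

\begin{Lemma}\label{L:Remez}
For every $\theta>0$ there is $s>0$ such that the following holds for large $R$. Let $h$ be holomorphic with $|h|\le1$ on $B(R)$, and let $|h|\le e^{-\theta R}$ on a set of $m$-measure at least $\theta R^2$. Then $|h|\le e^{-sR}$ on $K\cap B(a,sR)$ for some $a\in\R^2$ with $|a|\le(1-4s)R$.
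\end{Lemma}

\begin{pf}
Here constants may depend on $\theta$. Fix a compact set $K_0\subset K$ whose translates cover $K$. There are at least $cR^2$ vectors $k\in\Z^2$ with $|k|\le(1-c)R$ such that $K_0+k$ meets the given set in measure at least $c$. We call them {\it marked}. By the weak Harnack inequality for the nonnegative superharmonic function $-\log|h|$, we have $|h|\le e^{-cR}$ on all of $K_0+k$ when $k$ is marked.

Divide $\Z^2$ into squares of side $\rho=\lfloor\eps R\rfloor$, with $\eps$ small. In one of them the proportion of marked vectors is at least $2\lambda$, where $\lambda>0$ does not depend on $\eps$. Put $N=\lceil\lambda\rho\rceil$. At least $N$ rows of this square contain at least $N$ marked vectors each. Put
$$\Lambda=2e/\lambda,\qquad\delta=e^{-1}\Lambda^{-2}.$$
Fix $x\in K_0$ and let $u(k)=h(x+k)$. If $\eps$ is small enough, then $|u|\le\delta^N$ at the marked vectors. Also $|D_j^Nu|\le C\delta^N$ on the square, by \rl{differences} applied with centers $\Re z(x+k)$ and radius $cR$.

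Suppose that $|u|\le\tau$ at $N$ points of a row or a column of the square. Interpolate $u$ at these points. The Lagrange polynomial is bounded by $\tau(2\rho)^{N-1}/(N-1)!$ on the row or column. The remainder is bounded by $C\delta^N\rho^N/N!$, because a divided difference at $N+1$ integers is a convex combination of values of $D_j^Nu/N!$. Hence
$$|u|\le\Lambda^N(\tau+C\delta^N)$$
on the whole row or column. We use this first for the $N$ rows above and then for all columns. It gives $|u|\le C\Lambda^{2N}\delta^N=Ce^{-N}$ on the square. Take for $a$ the center of the square.
\end{pf}

\begin{proof}[Proof of \rt{Hopf}]
To simplify the notation we take the center to be $0$; the argument is the same for any real center. The function
$$w=\min(R,-\log|h|)$$
is nonnegative and superharmonic on $\Omega(0,R)$. We use two ways of moving lower bounds for $w$.

{\it From the core to a tentacle.} Let $T$ be a tentacle that meets $K\cap B(R)$, and let $I$ be the part of its boundary line $\Im t=0$ that lies in $B(R)$. The function $w$ is superharmonic on the half-disc $|\gamma t|<2R$ in $T$, and $T\cap B(R)$ lies in the half-disc $|\gamma t|<3R/2$. By Poisson's formula,
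\begin{equation}\label{e:Poisson}
w(t)\ge c\,\Im t\int_I\frac{w(\xi)\,d\xi}{|t-\xi|^2}\qquad\text{on}\quad T\cap B(R).
\end{equation}

{\it From the tentacles to the core.} Let $p$ be a puncture. Let $r\ge C$, and let the closure of $B(b,r)$ lie in $\Omega(0,R)$. Suppose that $w\ge Ad$ at all points of this closure that lie on tentacles over $p$. We claim that
\begin{equation}\label{e:back}
w\ge cAr\qquad\text{on}\quad K\cap B(b,r/2).
\end{equation}
Indeed, there is a harmonic function $\varphi$ on $X$ with logarithmic singularities which equals $-d+O(1)$ near every puncture other than $p$. For suitable $C',C''$ consider the harmonic function
$$\beta_{b,r}+C'\varphi-C'' .$$
By \re{barrier}, on the boundary of $B(b,r)$ it is at most $Cd$ on the tentacles over $p$ and negative elsewhere. On $K\cap B(b,r/2)$ it is at least $r/2$. So \re{back} follows from the minimum principle.

We now spread the bound of \rl{Remez}, applied on $B(R-C)$, over the interior. Suppose that $w\ge sR$ on $K\cap B(a,sR)$. Let $b\in a+\R\gamma_p$, and let $|a|,|b|\le(1-2s)R$. If a tentacle over $p$ meets the closure of $B(b,sR/2)$, its boundary line crosses $B(a,sR)$ in length at least $csR$. So \re{Poisson} gives $w\ge cs^2d$ on its part in $B(R)$, and \re{back} gives
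$$w\ge cs^3R\qquad\text{on}\quad K\cap B(b,sR/4).$$
Since the $\gamma_p$ span $\R^2$, every point of the disc of radius $(1-\eps)R$ can be reached by such moves, in a number of steps bounded in terms of $s$ and $\eps$. We conclude that for each $\eps>0$ and large $R$
\begin{equation}\label{e:interior}
w\ge c(\theta,\eps)R\qquad\text{on}\quad K\cap B((1-\eps)R).
\end{equation}

It remains to approach the boundary. Let $W(r)$ be the infimum of $w$ on $K\cap B(R-r)$, where $r\ge r_0$ and $r_0$ is a large constant. Take $x$ in this set and put $b=\Re z(x)$. As the $\gamma_p$ span $\R^2$, there is a constant $c_0>0$ such that, for some puncture $p$ and some choice of sign,
$$|b\pm\xi\gamma_p|\le R-c_0\xi\qquad\text{for}\quad0\le\xi\le c_0R .$$
Let $t$ be a point of a tentacle over $p$ in the closure of $B(b,r/2)$. For $2r/c_0\le\xi\le c_0R$, the boundary point $\Re t\pm\xi$ lies in $K\cap B(R-c_0\xi/2)$, and its distance from $t$ is $O(\xi)$. Put $c_1=c_0^2/2$ and
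$$J(r)=\int_r^{c_1R}W(\xi)\,\frac{d\xi}{\xi^2}.$$
Then \re{Poisson} gives $w(t)\ge cJ(r)\Im t$, and \re{back} gives $w(x)\ge crJ(r)$. Thus
\begin{equation}\label{e:ode}
W(r)\ge crJ(r)\qquad\text{for}\quad r_0\le r\le c_1R,
\end{equation}
with $c$ depending only on $Z$.

Inequality \re{ode} says that $-rJ'(r)\ge cJ(r)$ almost everywhere, so $r^cJ(r)$ is nonincreasing. By \re{interior}, $J(c_1R/2)\ge c(\theta)$. Therefore $J(r_0)\ge c(\theta)R^c$. Using \re{ode} once more, we get $W(r_0)\ge R^\kappa$ for $\kappa=c/2$ and large $R$.
\end{proof}

\section{Appendix A: Liouville's theorem for abelian coverings}

The following is a special case of theorems of Lyons and Sullivan \cite{LS} and Lin \cite{Li}. See \cite[Theorem 1.6]{LZ} for the general statement.

\begin{Th}
Let $S\to X$ be a connected Galois covering of a smooth quasiprojective complex curve, with abelian Galois group. Then every bounded holomorphic function on $S$ is constant.
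\end{Th}

\section{Appendix B: The hyperbolic metric of $\C\setminus\{0,1\}$}

We use the complete metric $ds$ of curvature $-1$ on $\C\setminus\{0,1\}$. The facts below are classical consequences of the uniformization by the modular function; see \cite[Chapter 1]{Ah}.

The covering that corresponds to a small loop around one of the points $0,1,\infty$ is the punctured unit disc. It is one-to-one near the origin. Its local inverse $q$ is the {\it cusp coordinate}. It is a local parameter at the given point, and it continues along every path in $\C\setminus\{0,1\}$ with values in the unit disc. Near the given point,
$$ds=\frac{|dq|}{|q|\log(1/|q|)}.$$
This formula and compactness give the following.

\begin{Th}
Put $U(u)=\log(1+|u|^2+|u|^{-2}+|1-u|^{-2})$. The hyperbolic distance from a fixed point to $u$ is $\log U(u)+O(1)$. Moreover,
$$\Big|\frac{du}{u}\Big|+\Big|\frac{du}{1-u}\Big|\le C\,U(u)\,ds,\qquad\frac{|du|}{1+|u|^2}\le C\,ds .$$
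\end{Th}

By the Schwarz--Pick lemma, holomorphic maps do not increase hyperbolic distances. So if $f$ omits $0$ and $1$ on a disc or a half-plane, and $x,x'$ are at hyperbolic distance $\rho$ in it, then $U(f(x'))\le Ce^\rho\,U(f(x))$.

\begin{thebibliography}{BLMS}

\bibitem[Ah]{Ah} L.~Ahlfors, {\it Conformal invariants}, McGraw--Hill, 1973.

\bibitem[AKS]{AKS} S.~Armstrong, T.~Kuusi, C.~Smart, {\it Large-scale analyticity and unique continuation for periodic elliptic equations}, Comm. Pure Appl. Math. {\bf 76} (2023).

\bibitem[Be]{Be} B.~Berndtsson, {\it A formula for interpolation and division in $\C^n$}, Math. Ann. {\bf 263} (1983).

\bibitem[BLMS]{BLMS} L.~Buhovsky, A.~Logunov, E.~Malinnikova, M.~Sodin, {\it A discrete harmonic function bounded on a large portion of $\Z^2$ is constant}, Duke Math. J. {\bf 171} (2022).

\bibitem[De]{De} J.-P.~Demailly, {\it Fonctions holomorphes \`a croissance polynomiale sur la surface d'\'equation $e^x+e^y=1$}, Bull. Sci. Math. {\bf 103} (1979).

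\bibitem[GKh]{GKh} O.~Gelfond, A.~Khovanskii, {\it Toric geometry and Grothendieck residues}, Mosc. Math. J. {\bf 2} (2002).

\bibitem[Li]{Li} V.~Lin, {\it Liouville coverings of complex spaces, and amenable groups}, Math. USSR Sb. {\bf 60} (1988).

\bibitem[LZ]{LZ} V.~Lin, M.~Zaidenberg, {\it Liouville and Carath\'eodory coverings in Riemannian and complex geometry}, arXiv:alg-geom/9611020.

\bibitem[LS]{LS} T.~Lyons, D.~Sullivan, {\it Function theory, random paths and covering spaces}, J. Differential Geom. {\bf 19} (1984).

\bibitem[Ma]{Ma} R.~C.~Mason, {\it Diophantine equations over function fields}, Cambridge University Press, 1984.

\bibitem[Ro]{Ro} D.~Rohrlich, {\it Points at infinity on the Fermat curves}, Invent. Math. {\bf 39} (1977).

\bibitem[So]{So} E.~Soprunova, {\it Zeros of systems of exponential sums and trigonometric polynomials}, arXiv preprint, 2004; Mosc. Math. J. {\bf 6} (2006).

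\end{thebibliography}

\end{document}
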